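\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Surf}{Surf}
\DeclareMathOperator{\st}{st}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\eps}{\varepsilon}
\newcommand{\saw}[1]{(\!(#1)\!)}

\begin{document}

\title[The covering radius of non-hollow lattice polytopes]{A discrete Hadwiger inequality and the maximal covering radius of non-hollow lattice polytopes}
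\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every non-hollow lattice $d$-polytope has covering radius at most $d/2$. This was conjectured by Codenotti, Santos \& Schymura and was known for $d\le 3$. We also prove their discrete analog of Hadwiger's inequality in every dimension, and extend it from simplices to polytopes. Their conjectured list of the polytopes attaining $d/2$ is incomplete for every $d\ge4$, and we characterize these polytopes in terms of exact covering systems.

We further prove their conjectured bound for lattice polytopes with $k$ interior lattice points for all simplices, and for all polytopes if $k\le2$ or $k>6^d$. Finally, the covering product conjecture of Gonz\'alez Merino \& Schymura is shown to fail in high dimension.
\end{abstract}

\maketitle

\section{Introduction}

Given a convex body $K\subseteq\R^d$ and a full-dimensional lattice $\Lambda$, the \emph{covering radius} $\mu(K,\Lambda)$ is the least $\mu\ge0$ with $\mu K+\Lambda=\R^d$. We omit $\Lambda$ when it is $\Z^d$. A body is \emph{hollow} if it has no interior lattice point, and $\mu(K)$ is also the largest $\mu$ for which some translate of $\mu K$ is hollow. The \emph{$i$-th covering minimum} $\mu_i(K,\Lambda)$ of Kannan \& Lov\'asz~\cite{KL} is the maximum of $\mu(\pi(K),\pi(\Lambda))$ over the linear maps $\pi$ onto $\R^i$ for which $\pi(\Lambda)$ is a lattice.

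Codenotti, Santos \& Schymura~\cite{CSS} asked how large the covering radius of a non-hollow lattice polytope can be. We refer to their conjectures by the letters used in~\cite{CSS}. For $\omega\in\R^{d+1}_{>0}$ put
\[
S(\omega):=\conv(\{-\omega_0\one_d,\omega_1e_1,\dots,\omega_de_d\}),
\]
where $\one_d$ is the all-one vector. Gonz\'alez Merino \& Schymura~\cite{GS} showed that the \emph{standard terminal simplex} $S(\one_{d+1})$ has covering radius $d/2$. \emph{Conjecture~A} says that $d/2$ is the maximum over all non-hollow lattice $d$-polytopes, and that all maximizers arise from standard terminal simplices by direct sums and lattice translations. Its inequality is equivalent to \emph{Conjecture~B}, which goes back to~\cite{GS} and predicts all covering minima of $S(\one_{n+1})$.

Both were proved for $d\le3$ in~\cite{CSS}. In higher dimension, Krivoku\'ca~\cite{Kri} recently gave upper bounds on these covering minima, such as
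$\mu_d(S(\one_{n+1}))\le\frac12+\sum_{j=0}^{d-2}\frac{n-j}{n-j+1}$. We obtain the sharp bound.

\begin{theorem}[Section~\ref{sec:ineq}]\label{thm:A}
Every non-hollow lattice $d$-polytope $P$ satisfies $\mu(P)\le d/2$. Consequently, $\mu_d(S(\one_{n+1}))=d/2$ for all $n\ge d$.
\end{theorem}

Hadwiger~\cite{Had} proved that $\mu(K)$ is at most half the ratio between the Euclidean surface area and the volume of $K$. The central conjecture of~\cite{CSS}, \emph{Conjecture~C}, is a unimodularly invariant version of this for simplices. It was proved there for $d=2$, and within a factor less than two in general. How to define the relevant surface area for other polytopes was left open, and we propose the following. As usual, $\Vol_\Lambda$ is the volume normalized so that unimodular simplices have volume one.

\begin{definition}
Let $P$ be a $d$-polytope with $\zero\in\inter(P)$ and with \emph{rational vertex directions}, that is, every vertex is a positive multiple of a lattice vector. For a vertex $v$, let $\pi_v$ be a linear projection with kernel $\R v$, and let $\st(v)$ be the union of the facets containing $v$. The \emph{discrete surface area} of $P$ is
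\[
\Surf_{\Z^d}(P):=\sum_v\Vol_{\pi_v(\Z^d)}\big(\pi_v(\st(v))\big).
\]
\end{definition}

For a simplex we have $\pi_v(\st(v))=\pi_v(P)$, which gives the definition in~\cite{CSS}. Conjecture~C is the case of simplices in the next result.

\begin{theorem}[Section~\ref{sec:ineq}]\label{thm:C}
Let $P$ be a $d$-polytope with $\zero\in\inter(P)$ and with rational vertex directions. Then
\[
\mu(P)\le\frac12\,\frac{\Surf_{\Z^d}(P)}{\Vol_{\Z^d}(P)}.
\]
\end{theorem}

Equality holds for all the simplices $S(\omega)$, by \cite[Thm.~1.4]{CSS}.

The equality case of Theorem~\ref{thm:A} is richer than was expected. Recall that an \emph{exact covering system} is a partition of $\Z$ into finitely many residue classes. We need partitions of the same kind in higher rank.

\begin{definition}\label{def:partition}
Let $S=\conv(\{v_0,\dots,v_d\})$ be a lattice $d$-simplex. Let $u_i\colon\Z^{d+1}\to\Z$ be the primitive linear functional that vanishes at $(v_j,1)$ for $j\ne i$ and has $m_i:=u_i(v_i,1)>0$. We call $S$ a \emph{partition simplex} if it is non-hollow and there are integers $a_0,\dots,a_d$ such that the sets
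\[
\{z\in\Z^{d+1}:u_i(z)\equiv a_i \pmod{m_i}\},\qquad i=0,\dots,d,
\]
partition $\Z^{d+1}$.
\end{definition}

For instance, $S(\one_{d+1})$ is a partition simplex, coming from the partition of $\Z$ into the classes modulo $d+1$.

\begin{theorem}[Section~\ref{sec:equality}]\label{thm:equality}
A non-hollow lattice $d$-polytope $P$ has $\mu(P)=d/2$ if and only if, with respect to some lattice $\Lambda\supseteq\Z^d$, it is obtained from partition simplices by direct sums and lattice translations.
\end{theorem}

Both differences from Conjecture~A are necessary. The refinement of the lattice is needed in every dimension $d\ge4$ (Example~\ref{ex:four}), so the equality statement of that conjecture holds exactly for $d\le3$. Moreover, in dimension $12$ there is a partition simplex that does not come from standard terminal simplices for any refinement (Example~\ref{ex:twelve}).

Theorem~\ref{thm:A} shows that the \emph{covering product} $\mu_1(K)\cdots\mu_d(K)\vol(K)$ of $S(\one_{d+1})$ equals $(d+1)/2^d$. \emph{Conjecture~F}, also from~\cite{GS}, says that no convex body has a smaller one. It is true in the plane~\cite{Sch}, the lower bound $1/d!$ is proved in~\cite{GS}, and Xue~\cite{Xue} proved the conjectured bound for symmetric bodies with the $\mu_i$ replaced by larger parameters. Combining two known theorems on lattices, we disprove it.

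\begin{theorem}[Section~\ref{sec:minima}]\label{thm:F}
There are ellipsoids $E_d\subseteq\R^d$ with
\[
\mu_1(E_d)\cdots\mu_d(E_d)\vol(E_d)\le d^{-(1/4-o(1))d}\qquad(d\to\infty).
\]
\end{theorem}

Finally, \emph{Conjecture~D} refines the bound $d/2$ according to the number of interior lattice points. It was known for $d\le2$ \cite[Sect.~6]{CSS}. We prove its inequality in the following cases.

\begin{theorem}[Section~\ref{sec:k}]\label{thm:D}
Let $P$ be a lattice $d$-polytope with $k\ge1$ interior lattice points. Then
\[
\mu(P)\le\frac{d-1}2+\frac1{k+1},
\]
provided that one of the following holds:
\begin{enumerate}[i)]
\item $P$ is a simplex;
\item the interior lattice points are collinear, as happens if $k\le2$;
\item seven interior lattice points are collinear, as happens if $k>6^d$.
\end{enumerate}
\end{theorem}

To sum up, Conjectures~B and~C and the inequality of Conjecture~A are true. So is Conjecture~E, the variant of Conjecture~C with the origin on the boundary, because the two are equivalent \cite[Sect.~4.4]{CSS}. Conjecture~F is false, as is the equality statement of Conjecture~A, and with it that of Conjecture~D. We do not settle the inequality of Conjecture~D in full: it remains open for non-simplices with $d\ge3$ and $3\le k\le6^d$.

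\section{Preliminaries}

If $\zero\in\inter(K)$, we write $\|x\|_K:=\min\{t\ge0:x\in tK\}$, so that
\[
\mu(K,\Lambda)=\max_{y\in\R^d}\ \min_{x\in y+\Lambda}\|x\|_K.
\]
For $t\in\R$, let $\{t\}\in[0,1)$ and $\langle t\rangle\in(0,1]$ be the numbers congruent to $t$ modulo one. The sawtooth function is $\saw{t}:=\{t\}-\frac12$ for $t\notin\Z$, and $\saw{t}:=0$ for $t\in\Z$. It is odd and satisfies the classical relation
\begin{equation}\label{eq:saw}
\sum_{j=0}^{m-1}\saw{(t+j)/m}=\saw{t}.
\end{equation}

\subsection{Projections and direct sums}

If $K$ and $L$ are convex bodies in complementary linear subspaces and both contain $\zero$, their \emph{direct sum} is $K\oplus L:=\conv(K\cup L)$. It is always taken together with the direct sum of the two lattices.

\begin{lemma}[{\cite[Lem.~2.1 and Cor.~2.2]{CSS}}]\label{lem:proj}\
\begin{enumerate}[i)]
\item Let $K\subseteq\R^d$ be a convex body containing $\zero$, and let $\pi$ be a rational linear projection whose kernel $E$ is spanned by $K\cap E$. Then
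\[
\mu(K)\le\mu(K\cap E,\Z^d\cap E)+\mu(\pi(K),\pi(\Z^d)).
\]
\item $\mu(K\oplus L,\Lambda_1\oplus\Lambda_2)=\mu(K,\Lambda_1)+\mu(L,\Lambda_2)$.
\end{enumerate}
\end{lemma}

\subsection{Barycentric coordinates}\label{sec:bary}

Let $S=\conv(\{v_0,\dots,v_d\})$ be a lattice $d$-simplex. As is customary in Ehrhart theory, consider the lattice
\[
M:=\Big\{c\in\R^{d+1}:\sum_{i=0}^dc_i\,(v_i,1)\in\Z^{d+1}\Big\}\supseteq\Z^{d+1}.
\]
The coordinate sum $s(c):=\sum_ic_i$ is integral on $M$. We call a vector \emph{positive} if all its entries are, and we identify the interior lattice points of $S$ with the positive $p\in M$ that have $s(p)=1$. In the notation of Definition~\ref{def:partition}, the point $z\in\Z^{d+1}$ has coordinates $c_i=u_i(z)/m_i$. Hence the $i$-th coordinate maps $M$ onto $\frac1{m_i}\Z$.

The next lemma is close to the description of $\mu(S)$ by the diameter of a Cayley digraph in~\cite{MS} and \cite[App.~B]{CSS}.

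\begin{lemma}\label{lem:bary}
For $x\in\R^{d+1}$ let
\[
F(x):=\min\{s(c):c\in x+M\text{ positive}\}=\min_{c\in x+M}\sum_{i=0}^d\langle c_i\rangle .
\]
If $h:=s(x)>0$, then $\sum_ix_iv_i+\Z^d$ misses $\inter(hS)$ if and only if $F(x)\ge h+1$. The maximum of $F$ is $\mu(S)+1$, and every maximizer has $m_ix_i\in\Z$ for all~$i$. Moreover,
\begin{equation}\label{eq:mean}
\mu(S)\le\frac{d-1}2+\frac12\sum_{i=0}^d\frac1{m_i}.
\end{equation}
\end{lemma}

\begin{proof}
The points of $\sum_ix_iv_i+\Z^d$ in $\inter(hS)$ correspond to the positive $c\in x+M$ with $s(c)=h$. On $x+M$ we have $s\equiv h$ modulo one, and $s(c)$ can be raised by adding positive integers to $c_0$. This gives the first claim, and hence $\max F\ge\mu(S)+1$. Conversely, if $F(x)>1$, we may add an integer to $x_0$ so that $s(x)=F(x)-1$, and the first claim gives $F(x)-1\le\mu(S)$.

If $m_ix_i\notin\Z$, then raising $x_i$ to the next multiple of $1/m_i$ increases $\langle c_i\rangle$ for every $c$, so $x$ is not a maximizer. Thus, for a maximizer, $\langle c_i\rangle$ is equidistributed on $\{\frac1{m_i},\frac2{m_i},\dots,1\}$ as $c$ runs over $(x+M)/\Z^{d+1}$. Its mean is $\frac12+\frac1{2m_i}$. Bounding the minimum by the mean gives~\eqref{eq:mean}.
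\end{proof}

An interior lattice point $p$ has $p_i\ge1/m_i$, so $\sum_i1/m_i\le1$ if $S$ is non-hollow. Thus \eqref{eq:mean} already proves Theorem~\ref{thm:A} for simplices.

\section{Conjectures A, B and C: The inequalities}\label{sec:ineq}

Let $P$ be as in Theorem~\ref{thm:C}. We bound the minimum of $\|\cdot\|_P$ on a coset of $\Z^d$ by a weighted average over finitely many of its points.

Write each vertex as $v=\omega_vp_v$ with $\omega_v>0$ and $p_v\in\Z^d$, not necessarily primitive. Fix a triangulation of the boundary of $P$ without new vertices, and identify its simplices with their vertex sets. For such a simplex $\tau$, let $\Lambda_\tau$ be the lattice generated by $\{p_v:v\in\tau\}$, let $D_\tau$ be its index in $\Z^d\cap\lin(\tau)$, and let $W_\tau:=\prod_{v\in\tau}\omega_v$. In this section $\sigma$ runs over the $(d-1)$-simplices. Then
\begin{equation}\label{eq:vol}
\Vol_{\Z^d}(P)=\sum_\sigma W_\sigma D_\sigma .
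\end{equation}
For $y\in\R^d$, the set
\[
B_\sigma(y):=(y+\Z^d)\cap\Big\{\sum_{v\in\sigma}t_vp_v:0\le t_v<1\Big\}
\]
is a system of representatives for $(y+\Z^d)/\Lambda_\sigma$, so it has $D_\sigma$ elements.

\begin{proposition}\label{prop:average}
For every $y\in\R^d$,
\[
\sum_\sigma W_\sigma\sum_{x\in B_\sigma(y)}\|x\|_P\ \le\ \frac12\sum_\sigma\sum_{v\in\sigma}\frac{W_\sigma D_\sigma}{\omega_v}.
\]
Equality holds if and only if no point of any $B_\sigma(y)$ has a coordinate $t_v=0$.
\end{proposition}

\begin{proof}
Since $\sigma$ lies in a facet of $P$, every $x\in B_\sigma(y)$ has $\|x\|_P=\sum_{v\in\sigma}t_v(x)/\omega_v$. For $t\in[0,1)$ we have $t\le\frac12+\saw{t}$, with equality exactly when $t\ne0$. So it suffices to prove that
\begin{equation}\label{eq:cancel}
\sum_\sigma\sum_{v\in\sigma}\frac{W_\sigma}{\omega_v}\sum_{x\in B_\sigma(y)}\saw{t_v(x)}=0 .
\end{equation}
Fix $v\in\sigma$ and put $\tau=\sigma\setminus\{v\}$. Let $u$ be the primitive integer functional that vanishes on $\tau$ and has $m:=u(p_v)>0$. Then $t_v(x)=u(x)/m$ and $D_\sigma=mD_\tau$. The homomorphism $\Z^d/\Lambda_\sigma\to\Z/m\Z$ induced by $u$ is onto, so $u(x-y)$ takes each value modulo $m$ exactly $D_\tau$ times on $B_\sigma(y)$. By~\eqref{eq:saw}, the pair $(\sigma,v)$ contributes
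\[
W_\tau D_\tau\,\saw{u(y)}
\]
to the sum in~\eqref{eq:cancel}. Each $\tau$ lies in exactly two simplices $\sigma$, and these are on opposite sides of $\lin(\tau)$. Their functionals are $u$ and $-u$, so the two contributions cancel.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Choose the $p_v$ primitive. For $v\in\sigma$, the number $W_\sigma D_\sigma/\omega_v$ is the absolute determinant of $p_v$ and the vectors in $\sigma\setminus\{v\}$. This is the normalized volume of $\pi_v(\conv(\sigma))$ with respect to $\pi_v(\Z^d)$.

The map $\pi_v$ is injective on $\st(v)$. Indeed, if $x$ lies in a facet containing $v$, then $x+tv$ violates the inequality of that facet for all $t>0$. Hence the right-hand side in Proposition~\ref{prop:average} is at most $\frac12\Surf_{\Z^d}(P)$. By~\eqref{eq:vol}, the weights on the left-hand side add up to $\Vol_{\Z^d}(P)$. So every coset $y+\Z^d$ contains a point $x$ with $\|x\|_P\le\frac12\Surf_{\Z^d}(P)/\Vol_{\Z^d}(P)$.
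\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Translate an interior lattice point to $\zero$ and choose $p_v=v$. Then \eqref{eq:vol} and Proposition~\ref{prop:average} read
\begin{equation}\label{eq:lattice}
\sum_\sigma|B_\sigma(y)|=\Vol_{\Z^d}(P),\qquad\sum_\sigma\sum_{x\in B_\sigma(y)}\|x\|_P\le\frac d2\Vol_{\Z^d}(P).
\end{equation}
Hence $\mu(P)\le d/2$. Every lattice projection of $S(\one_{n+1})$ to dimension $d$ is a non-hollow lattice polytope, and $S(\one_{d+1})$ is one of them. This gives the second claim.
\end{proof}

The same computation shows that the maximizers are \emph{tight} in the sense of \cite[Sect.~2.2]{CSS}.

\begin{corollary}\label{cor:tight}
If a convex body $K\subseteq\R^d$ properly contains a non-hollow lattice $d$-polytope $P$, then $\mu(K)<d/2$.
\end{corollary}

\begin{proof}
Assume $\zero\in\inter(P)$, and suppose that $\|x\|_K\ge d/2$ on some coset $y+\Z^d$. Since $\|x\|_P\ge\|x\|_K$, equality holds in~\eqref{eq:lattice}. So every $x\in B_\sigma(y)$ has $\|x\|_P=d/2$ and lies in the interior of the cone over $\sigma$. A point of $K\setminus P$ violates the inequality of some facet of $P$, and the relative interior of that facet lies in $\inter(K)$. For $\sigma$ in that facet and $x\in B_\sigma(y)$ we get $\|x\|_K<\|x\|_P=d/2$, a contradiction.
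\end{proof}

\section{Conjecture A: The case of equality}\label{sec:equality}

We call a non-hollow lattice $d$-polytope \emph{extremal} if its covering radius is $d/2$. We first treat simplices, then split an arbitrary extremal polytope into simplices, and finally give the two examples.

\subsection{Extremal simplices}

\begin{proposition}\label{prop:simplex}
A lattice $d$-simplex $S$ is extremal if and only if it is a partition simplex. In this case:
\begin{enumerate}[i)]
\item $S$ has exactly one interior lattice point, and its barycentric coordinates are $1/m_0,\dots,1/m_d$.
\item Let $\Gamma$ be the lattice generated by the differences of the vertices of $S$. If $y+\Z^d$ misses $\inter(\frac d2S)$, then $w+\Gamma$ meets $\frac d2S$ for every $w\in y+\Z^d$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $S$ has an interior lattice point $p\in M$. Let $x=(-a_i/m_i)_i$ with $a_i\in\Z$. For $c\in x+M$ put $H(c):=\sum_i\langle c_i\rangle$, and let $N(c)$ be the number of integer entries of $c$. The sets in Definition~\ref{def:partition} form a partition exactly when $N=1$ on all of $x+M$. If $\sum_i1/m_i=1$, then $p_i=1/m_i$ for all $i$, and so
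\begin{equation}\label{eq:step}
H(c+p)=H(c)+1-N(c).
\end{equation}

Suppose that $S$ is extremal, and let $x$ be any maximizer in Lemma~\ref{lem:bary}. The minimum of $H$ is $\frac d2+1$, and its mean is $\frac{d+1}2+\frac12\sum_i1/m_i\le\frac d2+1$. So $\sum_i1/m_i=1$, which gives~i), and $H$ is constant. By~\eqref{eq:step}, $N=1$ everywhere.

Conversely, suppose that $N=1$ everywhere. The mean of $N$ is $\sum_i1/m_i$, so this sum is one. By~\eqref{eq:step}, $H$ is constant on each orbit $c+\Z p$. Along an orbit, $\langle c_i\rangle$ is equidistributed on $\{\frac1{m_i},\dots,1\}$, so the constant is $\frac d2+1$. By Lemma~\ref{lem:bary}, $S$ is extremal.

For~ii), write $w=\sum_ix_iv_i$ with $s(x)=d/2$. By Lemma~\ref{lem:bary} this $x$ is a maximizer, so $\sum_i\{x_i\}=H(x)-N(x)=d/2$. Hence $\sum_i\{x_i\}v_i$ lies in $\frac d2S$. It differs from $w$ by $\sum_i\lfloor x_i\rfloor v_i$, which is in $\Gamma$ because $\sum_i\lfloor x_i\rfloor=0$.
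\end{proof}

For exact covering systems of $\Z$, the value of $H$ found above amounts to a known identity, see~\cite{Fra}.

\subsection{Extremal polytopes}

\begin{proof}[Proof of Theorem~\ref{thm:equality}]
If $P$ has the stated form, then $\mu(P)\ge\mu(P,\Lambda)=d/2$ by Lemma~\ref{lem:proj} and Proposition~\ref{prop:simplex}. So $P$ is extremal by Theorem~\ref{thm:A}.

For the converse we use induction on $d$. Let $P$ be extremal, with vertex set $V$ and with $\zero\in\inter(P)$. By Proposition~\ref{prop:simplex} we may assume that $P$ is not a simplex.

\emph{Step 1: Splitting off a simplex.} The nonnegative linear dependences of $V$ form a pointed cone. It contains a positive vector, so it spans the space of all linear dependences, which has dimension $|V|-d\ge2$. Take a facet of this cone. Let $V_1\subsetneq V$ be the support of a point in its relative interior, and put $V_2=V\setminus V_1$ and $E_1=\lin(V_1)$. Then $\zero$ is in the relative interior of $\conv(V_1)$, and the dependences of $V_1$ have codimension one among those of $V$.

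Hence $V_2$ has, up to scaling, a single linear dependence modulo $E_1$, and it is positive. So $V_2$ projects to the vertex set of a simplex in $\R^d/E_1$ with the origin in its interior. Let $r=d-\dim(E_1)$ be its dimension, and let $z$ be the point where $\conv(V_2)$ meets $E_1$. We have $r<d$ since $V_1\neq\emptyset$. We also have $r>0$, since otherwise $\conv(V_1)\subsetneq P$ would contradict Corollary~\ref{cor:tight}.

The differences of the points of $V_2$ span a rational complement $E_2$ of $E_1$. Let $\rho_1,\rho_2$ be the projections of $\R^d=E_1\oplus E_2$ onto the summands, and put $\Lambda_j=\rho_j(\Z^d)$. Then
\[
K:=\rho_1(P)=\conv(V_1\cup\{z\})\quad\text{and}\quad L:=\rho_2(P)=\conv(V_2)-z
\]
are lattice polytopes for $\Lambda_1$ and $\Lambda_2$, with $\zero$ in their relative interiors. Also,
\[
P=z+\big((K-z)\oplus L\big),\qquad z\in\Lambda_1,\qquad\Z^d\subseteq\Lambda_1\oplus\Lambda_2 .
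\]
So the theorem follows by induction once we know that $K$ and $L$ are extremal for $\Lambda_1$ and $\Lambda_2$.

\emph{Step 2: Both summands are extremal.} If $\rho_2(x)\in tL$ with $t\ge0$, then $\rho_2(x)+tz\in tP$, and therefore
\begin{equation}\label{eq:split}
\|x\|_P\le t+\|\rho_1(x)-tz\|_K .
\end{equation}
Choose $y$ such that $\|x\|_P\ge d/2$ for all $x\in y+\Z^d$.

Suppose that some $x\in y+\Z^d$ has $\rho_2(x)\in tL$ with $t<r/2$. By Theorem~\ref{thm:A} for $\conv(V_1)\subseteq K$, we can add a vector of $\Z^d\cap E_1$ to $x$ so that $\|\rho_1(x)-tz\|_K\le(d-r)/2$. This contradicts~\eqref{eq:split}. Thus $\rho_2(y)+\Lambda_2$ misses the relative interior of $\frac r2L$, and $L$ is extremal.

Now let $x\in y+\Z^d$ be arbitrary. The differences of the vertices of $L$ lie in $\Z^d\cap E_2$. So Proposition~\ref{prop:simplex}~ii) gives $\gamma\in\Z^d\cap E_2$ with $\rho_2(x+\gamma)\in\frac r2L$. Applying~\eqref{eq:split} to $x+\gamma$ yields $\|\rho_1(x)-\frac r2z\|_K\ge(d-r)/2$. Since $\rho_1(x)$ runs over a whole coset of $\Lambda_1$, the polytope $K$ is extremal.
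\end{proof}

\subsection{Two counterexamples}

\begin{example}\label{ex:four}
Let $P_4\subseteq\R^4$ be the convex hull of
\[
a=e_1,\ \ a'=e_2,\quad b=e_3,\ \ b'=e_1+e_2-e_3,\quad c=e_4,\ \ c'=-e_1-e_2-e_4 .
\]
The origin is an interior point, as $a+a'+b+b'+2c+2c'=\zero$. Put $z=\frac12(e_1+e_2)$. The lattice $\Lambda=\Z^4+\Z z$ has the basis $z$, $a-z$, $b-z$, $c+z$, in which the vertices are
\[
(1,\pm1,0,0),\qquad(1,0,\pm1,0),\qquad(-1,0,0,\pm1).
\]
So, with respect to $\Lambda$, the polytope is built from four copies of $[-1,1]$ by direct sums and lattice translations. Hence $\mu(P_4,\Z^4)=2$. The same coordinates show that $P_4\cap\Lambda$ consists of the vertices, $\zero$ and $\pm z$. It follows that
\[
P_d:=P_4\oplus[-e_5,e_5]\oplus\dots\oplus[-e_d,e_d]
\]
is extremal for all $d\ge4$, and that its only points in $\Z^d$ are $\zero$ and the vertices.

We claim that, with respect to $\Z^d$, no $P_d$ is obtained from lattice simplices by direct sums and lattice translations. Otherwise take the least $d$ for which it is. Since $P_d$ is not a simplex, $P_d=w+(K\oplus L)$, where $K$ and $L$ have positive dimension and are so obtained. They are lattice projections of $P_d$, hence non-hollow. A lattice point in the relative interior of $w+K$ or $w+L$ is not a vertex of $P_d$, so it is $\zero$. As these two polytopes meet only in $w$, we get $w=\zero$.

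Therefore every minimal linearly dependent set of vertices lies within one summand. This applies to $\{a,a',c,c'\}$, $\{b,b',c,c'\}$ and $\{\pm e_j\}$ for $j\ge5$. So one summand is a copy of $P_{d'}$ with $4\le d'<d$, a contradiction.
\end{example}

\begin{example}\label{ex:twelve}
The thirteen residue classes
\[
0,2\bmod6,\qquad1,3,5,7\bmod10,\qquad4\bmod15,\qquad9,10,16,22,28,29\bmod30
\]
partition $\Z$, and their moduli have no common factor. Exact covering systems with this property are well known, see~\cite{GGRS}. Let
\[
S=\conv(\{e_1,\dots,e_{12},\,-(5,5,3,3,3,3,2,1,1,1,1,1)\}).
\]
The entries of the barycentric coordinate vector $p$ of the origin are the reciprocals of the thirteen moduli, and $M=\Z^{13}+\Z p$. So $S$ is a partition simplex, and $\mu(S)=6$.

On the other hand, we claim that $\gcd(m_0,\dots,m_d)>1$ for every non-hollow simplex built from standard terminal simplices by direct sums and lattice translations. By Proposition~\ref{prop:simplex}~i), the $m_i$ can be read off from any interior lattice point. So the claim shows that $S$ is not of this form for any lattice $\Lambda\supseteq\Z^{12}$.

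The claim is clear for $S(\one_{d+1})$. If $K\oplus L$ is a simplex, then counting vertices shows that $K$ and $L$ are simplices and that $\zero$ is a vertex of one of them, say of $L$. Let $(q',q)$ be an interior lattice point of $K\oplus L$. Then $q'$ and $q$ are the interior lattice points of $K$ and $L$. Let $1/n'_i$ and $1/n_j$ be their barycentric coordinates, with $1/n_0$ belonging to the vertex $\zero$. The slice of $K\oplus L$ over $q$ is $\frac1{n_0}K$, so $n_0q'$ is interior to $K$ and hence equals $q'$. Thus the barycentric coordinates of $(q',q)$ are the numbers $1/(n_0n_i')$ and the numbers $1/n_j$ with $j\ne0$. All these denominators are divisible by the gcd of the $n_j$, and the claim follows by induction.
\end{example}

\section{Covering minima of $S(\omega)$ and of ellipsoids}\label{sec:minima}

\subsection{The weighted version of Conjecture B}

In \cite[Conj.~5.3]{CSS} it is proposed that $\mu_j(S(\omega))=\mu(S(\omega_0,\dots,\omega_j))$ whenever $\omega_0\le\dots\le\omega_d$. Theorem~\ref{thm:A} confirms this for equal weights, but it fails in general.

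\begin{example}
The linear map with $e_1\mapsto(1,-1)$ and $e_2,e_3\mapsto(0,1)$ sends $\Z^3$ onto $\Z^2$. It sends $S(1,1,2,2)$ to $\conv(\{(\pm1,-1),(0,2)\})$, a translate of $[-1,1]\oplus[0,3]$. Using \cite[Thm.~1.4]{CSS} for the last equality, we get
\[
\mu_2(S(1,1,2,2))\ge\frac12+\frac13>\frac45=\mu(S(1,1,2)).
\]
\end{example}

\subsection{The covering product}

Let $B^d$ be the Euclidean unit ball. We use two known results, in which $C_1$ and $C_2$ are absolute constants.
\begin{enumerate}[(a)]
\item (Shapira \& Weiss \cite[Prop.~3]{SW}.) For all large $d$ there is a lattice of determinant one in $\R^d$ in which every sublattice $\Delta$, of any rank $j\ge1$, satisfies $\det(\Delta)^{1/j}\ge(d/C_1)^{(d-j)/(2d)}$.
\item (Regev \& Stephens-Davidowitz \cite{RS}.) Every lattice $\Gamma\subseteq\R^n$ satisfies
\[
\mu(B^n,\Gamma)\le C_2\log^{3/2}(2n)\max_\pi\sqrt j\,\det(\pi(\Gamma))^{1/j},
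\]
where $\pi$ runs over the orthogonal projections, of any rank $j\ge1$, for which $\pi(\Gamma)$ is a lattice.
\end{enumerate}
The lattices in (a) are also used in~\cite{Xue}, for a different purpose.

\begin{proof}[Proof of Theorem~\ref{thm:F}]
Let $d\ge C_1$ be large, and let $\Lambda$ be the dual of the lattice in (a). An orthogonal lattice projection of $\Lambda$ of rank $j$ is dual to a rank $j$ sublattice of $\Lambda^*$. So the $j$-th root of its determinant is at most $(C_1/d)^{(d-j)/(2d)}$, a bound that is nondecreasing in $j$. Applying (b) to the projections of $\Lambda$ of rank $i$ gives
\[
\mu_i(B^d,\Lambda)\le C_2\log^{3/2}(2d)\,\sqrt d\,(C_1/d)^{(d-i)/(2d)}.
\]
We have $\vol(B^d)\le(2\pi e/d)^{d/2}$ and $\sum_{i=1}^d\frac{d-i}{2d}=\frac{d-1}4$. Hence
\[
\vol(B^d)\prod_{i=1}^d\mu_i(B^d,\Lambda)\le\Big(\sqrt{2\pi e}\,C_2\log^{3/2}(2d)\Big)^d\Big(\frac{C_1}d\Big)^{(d-1)/4}.
\]
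Take $E_d$ to be the image of $B^d$ under a volume-preserving linear map that sends $\Lambda$ to $\Z^d$.
\end{proof}

\section{Conjecture D: Several interior lattice points}\label{sec:k}

For a lattice $d$-polytope $P$ we write $\eps(P):=\mu(P)-\frac{d-1}2$. The inequality in Theorem~\ref{thm:D} then reads $\eps(P)\le\frac1{k+1}$.

\subsection{Simplices}

Let $S$ be a lattice $d$-simplex, with the notation of Section~\ref{sec:bary}. Let $\mathcal I\subseteq M$ be the set of its $k\ge1$ interior lattice points, and put $\mu=\mu(S)$ and $\eps=\eps(S)$. Fix a maximizer $x$ in Lemma~\ref{lem:bary}, so that every positive $c\in x+M$ has $s(c)\ge\mu+1$. Define
\begin{gather*}
Y:=(x+M)\cap[0,1)^{d+1},\qquad Y_i:=\{c\in Y:c_i=0\},\\
A:=\{c\in Y:s(c)=\mu\},\qquad\alpha_i:=|A\cap Y_i|/|Y_i|.
\end{gather*}

\begin{lemma}\label{lem:density}\
\begin{enumerate}[i)]
\item $\eps\le\sum_{i=0}^d(\alpha_i-\frac12)/m_i$.
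\item If $p,q\in\mathcal I$ satisfy $p_i=q_i$, then $\alpha_i\le1-\frac12\sum_j|p_j-q_j|$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) For $c\in Y$ and $p\in\mathcal I$ the vector $c+p$ is positive, so $s(c)\in\mu+\Z_{\ge0}$. The mean of $s$ on $Y$ is
\[
\frac{d+1}2-\sum_i\frac1{2m_i}=\mu+1-\eps-\sum_i\frac1{2m_i}.
\]
Hence $|A|/|Y|\ge\eps+\sum_i\frac1{2m_i}$. No element of $A$ is positive and $|Y_i|=|Y|/m_i$, so $|A|/|Y|\le\sum_i\alpha_i/m_i$.

ii) Put $g=p-q$, $J_+=\{j:g_j>0\}$ and $\beta=\sum_{j\in J_+}g_j=\frac12\sum_j|g_j|<1$. Adding $g$ modulo $\Z^{d+1}$ permutes $Y_i$. For $a\in A\cap Y_i$, let $\gamma=\gamma(a)\ge1$ be the time at which the orbit of $a$ first returns to $A$, and let $a'$ be the point of return. The vector
\[
a+\gamma p-\sum_{j\in J_+}\lfloor a_j+\gamma g_j\rfloor\,e_j
\]
lies in $x+M$, and it is positive because $p_j>\max\{g_j,0\}$. So its coordinate sum is at least $\mu+1$. Since $\lfloor a_j+\gamma g_j\rfloor=a_j+\gamma g_j-a_j'$, this says that
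\[
1\le(1-\beta)\gamma(a)+\sum_{j\in J_+}(a_j'-a_j).
\]
Now sum over $a\in A\cap Y_i$. The map $a\mapsto a'$ permutes this set, and $\sum_a\gamma(a)\le|Y_i|$. We obtain $|A\cap Y_i|\le(1-\beta)|Y_i|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D} i)]
Suppose that $S$ is a counterexample of least dimension, so that $\eps>\frac1{k+1}$. Let $\bar p$ be the mean of the points of $\mathcal I$. Since $s(\bar p)=1$, Lemma~\ref{lem:density}~i) gives an index $i$ with
\begin{equation}\label{eq:bad}
\alpha_i-\frac12>\frac{m_i\bar p_i}{k+1}\ge\frac1{k+1}.
\end{equation}
If the positive integers $m_ip_i$, $p\in\mathcal I$, were distinct, then $m_i\bar p_i\ge\frac{k+1}2$ and $\alpha_i>1$. So two points of $\mathcal I$ have the same $i$-th coordinate.

Let $J\not\ni i$ be inclusion-minimal among the supports of nonzero differences of points of $\mathcal I$. Note that $2\le|J|\le d$. Group the points of $\mathcal I$ by their coordinates outside $J$. Let $\mathcal I_0$ be a largest group, and let $t\ge2$ be its size. By minimality, any two points of $\mathcal I_0$ differ in every coordinate $j\in J$.

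Let $m_j'$, $j\in J$, be the numbers of Definition~\ref{def:partition} for the face $S_J=\conv(\{v_j:j\in J\})$ in the lattice of its affine hull, and put $\kappa=\frac12\sum_{j\in J}1/m_j'$. The lattice $M$ of this face consists of the vectors of $M$ supported on $J$. So the $j$-th coordinates of the points of $\mathcal I_0$ differ by nonzero multiples of $1/m_j'$.

Projecting $S$ along $S_J$ gives a lattice simplex $S'$ of dimension $d+1-|J|<d$. Different groups go to different interior lattice points, so $S'$ has $k'\ge k/t$ of these. We apply Lemma~\ref{lem:proj}~i) with the origin at a vertex of $S_J$. Using \eqref{eq:mean} for $S_J$ and the minimality of $d$ for $S'$, we get
\begin{equation}\label{eq:kappa}
\eps\le\kappa-\frac12+\frac1{k'+1}.
\end{equation}

\emph{Case 1: $k'=1$.} Then $\mathcal I_0=\mathcal I$ and $\eps\le\kappa$. We have $\bar p_j\ge\frac1{m_j}$ for all $j$, and $\bar p_j\ge\frac1{m_j}+\frac{k-1}{2m_j'}$ for $j\in J$. With~\eqref{eq:mean} we reach the contradiction
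\[
1=s(\bar p)\ge\sum_{j=0}^d\frac1{m_j}+(k-1)\kappa\ge(k+1)\eps .
\]

\emph{Case 2: $k'\ge2$.} The mean distance between two of $t$ distinct integers is at least $\frac{t+1}3$. So some $p,q\in\mathcal I_0$ have $\frac12\sum_j|p_j-q_j|\ge\frac{t+1}3\kappa$. Lemma~\ref{lem:density}~ii) and \eqref{eq:bad} give $\frac{t+1}3\kappa<\frac12-\frac1{k+1}$, while \eqref{eq:kappa} gives $\kappa>\frac12-\frac1{k'+1}+\frac1{k+1}$. As $k\le tk'$, it follows that
\[
f:=(t+1)\Big(\frac12-\frac1{k'+1}\Big)+\frac{t+4}{tk'+1}<\frac32 .
\]
However, $tk'+1\le t(k'+1)$ and $k'\ge2$ imply
\[
f\ \ge\ \frac{t+1}2-\frac{t-4/t}{k'+1}\ \ge\ \frac32+\frac{(t-2)(t-4)}{6t}.
\]
This is a contradiction unless $t=3$. If $t=3$ and $k'\ge3$, the middle term is at least $\frac{19}{12}$. If $t=3$ and $k'=2$, then $f=\frac53$. Both values exceed $\frac32$.
\end{proof}

\subsection{Collinear interior lattice points}

\begin{proposition}\label{prop:collinear}
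If a lattice $d$-polytope $P$ has $t\ge2$ collinear interior lattice points, then $\eps(P)\le\frac1{t+1}$.
\end{proposition}

\begin{proof}
This is clear for $d=1$, so let $d\ge2$. We may assume that $e_d,2e_d,\dots,te_d$ lie in $\inter(P)$. Let $\pi$ forget the last coordinate. Then $P'=\pi(P)$ is a lattice polytope with $\zero$ in its interior, and we denote its normalized volume by $V'$.

Fix $0<\mu<\mu(P)$. The points $y$ for which $y+\Z^d$ misses $\mu P$ form a nonempty open set, and we choose a generic one. Put
\[
X:=(\pi(y)+\Z^{d-1})\cap\mu P',\qquad\delta(x):=\mu-\|x\|_{P'}.
\]
By genericity, the sets $B_\sigma(\pi(y))$ in~\eqref{eq:lattice} for $P'$ lie in the interiors of their cones, so they are disjoint. On $\pi(y)+\Z^{d-1}$, the function $\delta$ is nonnegative exactly on $X$. Hence \eqref{eq:lattice} gives
\begin{equation}\label{eq:depth}
\sum_{x\in X}\delta(x)\ge\Big(\mu-\frac{d-1}2\Big)V'.
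\end{equation}
We now bound this sum from above.

\emph{Step 1: A bound for each $x\in X$.} Triangulate the upper and lower facets of $P$ into lattice $(d-1)$-simplices. Each such simplex $\tau$ lies in the graph of an affine function $f_\tau$ on $\R^{d-1}$. Let $r_\tau\ge1$ be the absolute value of the last entry of its primitive integer normal, so that $f_\tau(\zero)\in\frac1{r_\tau}\Z$. Then $f_\tau(\zero)\ge t+1/r_\tau$ for upper simplices, and $f_\tau(\zero)\le1-1/r_\tau$ for lower ones.

The vertical line over $x$ meets $\mu P$ in a segment $\{x\}\times[h^-,h^+]$. Assign to $x$ an upper simplex $\tau^+$ and a lower simplex $\tau^-$ with $(x,h^\pm)\in\mu\tau^\pm$, and write $r^\pm=r_{\tau^\pm}$. Put $\theta^+=\{h^+-y_d\}$ and $\theta^-=\{y_d-h^-\}$. The segment misses $y+\Z^d$, so $h^+-h^-=\theta^++\theta^--1$.

The affine function $g=f_{\tau^+}-f_{\tau^-}$ is nonnegative on $P'$. Writing $x=\|x\|_{P'}\,w$ with $w\in P'$, we find
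\[
h^+-h^-=\mu\,g(x/\mu)=\|x\|_{P'}\,g(w)+\delta(x)g(\zero)\ge\delta(x)\Big(t-1+\frac1{r^+}+\frac1{r^-}\Big).
\]
In particular $\delta(x)<1$. From $\theta^++\theta^--1\le(\theta^++\theta^-)^2/4$ and the Cauchy--Schwarz inequality we get
\begin{equation}\label{eq:CS}
\delta(x)\le\frac{(\theta^+)^2}{2(t-1+2/r^+)}+\frac{(\theta^-)^2}{2(t-1+2/r^-)}.
\end{equation}

\emph{Step 2: Summing over one simplex.} Fix an upper simplex $\tau$ with vertices $w_1,\dots,w_d$, and put $r=r_\tau$. Let $\Gamma\subseteq\Z^{d-1}$ be generated by the vectors $\pi(w_i-w_j)$. Its index is the normalized volume $V_\tau$ of $\pi(\tau)$. A point $x\in X$ assigned to $\tau$ has the form $\sum_jc_j\pi(w_j)$ with $c_j\ge0$ and $\sum_jc_j=\mu$. All $c_j$ are less than one, since otherwise $x-\pi(w_j)$ would be a point of $X$ with $\delta\ge1$. So the points assigned to $\tau$ are distinct modulo $\Gamma$.

The linear part of $f_\tau$ induces a surjective homomorphism $\Z^{d-1}/\Gamma\to\frac1r\Z/\Z$. Thus $\theta^+=\{\mu f_\tau(x/\mu)-y_d\}$ takes $r$ values equally often on the $V_\tau$ classes of $\pi(y)+\Z^{d-1}$ modulo $\Gamma$, and the $j$-th smallest value is below $j/r$. With $\xi=1/r$, the mean of $(\theta^+)^2$ over these classes is therefore at most $(1+\xi)(2+\xi)/6$. So the first terms in~\eqref{eq:CS}, for the points assigned to $\tau$, add up to at most
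\[
V_\tau\,\frac{(1+\xi)(2+\xi)}{12(t-1+2\xi)}\le\frac{V_\tau}{2(t+1)}.
\]
Here we used $(t+1)(1+\xi)(2+\xi)\le6(t-1+2\xi)$. This holds at $\xi=1$, and at $\xi=0$ because $t\ge2$, hence on $[0,1]$ by convexity.

The same bound holds for the lower simplices and the second terms in~\eqref{eq:CS}. The numbers $V_\tau$ add up to $V'$ over the upper simplices, and also over the lower ones. Hence $\sum_{x\in X}\delta(x)\le V'/(t+1)$. Comparing with~\eqref{eq:depth} and letting $\mu$ tend to $\mu(P)$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D} ii) and iii)]
Part ii) is Theorem~\ref{thm:A} for $k=1$, and Proposition~\ref{prop:collinear} for $k\ge2$.

For iii), project along a line through seven interior lattice points. It meets $P$ in a segment of lattice length greater than six. By ii) we may assume that some interior lattice point lies off this line. Then the projection has two interior lattice points, and Lemma~\ref{lem:proj} and Proposition~\ref{prop:collinear} give
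\[
\mu(P)<\frac16+\frac{d-2}2+\frac13=\frac{d-1}2 .
\]
Finally, if $k>6^d$, then two interior lattice points are congruent modulo $6\Z^d$, and the segment between them contains at least seven.
\end{proof}

\end{document}
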